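\documentclass[a4paper]{amsart}
\usepackage{mathrsfs,amssymb}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{Defn}[equation]{Definition}
\newtheorem{Remark}[equation]{Remark}
\theoremstyle{plain}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{THEOREM}{Theorem}
\renewcommand{\theTHEOREM}{\Alph{THEOREM}}

\newcommand{\B}{\mathscr B}
\newcommand{\cba}[1]{\mathscr B_{m,#1}(\boldsymbol{\delta})}
\newcommand{\Z}{\mathbb Z}
\newcommand{\X}{\mathbb X}
\newcommand{\Y}{\mathbb Y}
\newcommand{\Sym}{\mathfrak S}
\newcommand{\ft}{\mathfrak t}

\title[Semisimplicity of cyclotomic Brauer algebras]
{A short proof of the semisimplicity criterion for cyclotomic Brauer algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the criterion for the cyclotomic Brauer algebra
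$\cba{n}$, $m\ge2$, to be semisimple, in any characteristic and for all
parameters. Apart from basic facts on semisimple algebras, it uses only
Young's seminormal form for the symmetric groups. The criterion stated by
Rui and Xu needs a correction, and we prove the corrected statement.
\end{abstract}
\maketitle

\section{Introduction}

H\"aring-Oldenburg \cite{O} defined the cyclotomic Brauer algebra $\cba{n}$
by means of Brauer diagrams whose arcs are labelled by $\Z/m\Z$. For $m=1$
it is the Brauer algebra, whose semisimplicity was settled in \cite{R,RS}.
The case $m\ge2$ is the subject of the main theorem of Rui and Xu \cite{RX}.

Our aim is a simple proof of that theorem. \emph{Its part (a) is false as
stated in \cite{RX}}, so we prove a corrected version, in the same
generality. Parts (b) and (c) are unchanged.

Throughout, $m\ge2$ and $F$ is a field over which $x^m-1$ splits. The
parameters $\delta_a\in F$ are indexed by $\Z/m\Z$. For $n\ge2$ the
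definition of $\cba{n}$ forces $\delta_a=\delta_{-a}$
(Remark~\ref{sym}). Let $e$ be the characteristic of $F$ if this is
positive, and let $e=\infty$ otherwise. When $e\nmid m$, fix a primitive
$m$-th root of unity $\xi\in F$ and put
\[
\bar\delta_i=\sum_{a\in\Z/m\Z}\delta_a\xi^{ai},\qquad
d_i=\bar\delta_i/m\qquad(i\in\Z/m\Z).
\]
For $n\ge2$ we need two sets of integers, which we also regard as subsets
of $F$:
\[
\X_n=\{r\in\Z\mid |r|\le n-3\}\cup\{1,3,\dots,2n-3\},\qquad
\Y_n=\{r\in\Z\mid |r|\le n-2\}.
\]

\begin{THEOREM}\label{main}
Let $m\ge2$.
\begin{itemize}
\item[(a)] For $n\ge2$, the algebra $\cba{n}$ is (split) semisimple if and
only if
\begin{itemize}
\item[(1)] $e\nmid m\cdot n!$,
\item[(2)] $m-\bar\delta_i\notin m\X_n$ whenever $2i\equiv0\pmod m$,
\item[(3)] $-\bar\delta_i\notin m\Y_n$ whenever $2i\not\equiv0\pmod m$.
\end{itemize}
\item[(b)] For $n\ge2$, the algebra $\B_{m,n}(\boldsymbol0)$ is not
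semisimple.
\item[(c)] The algebra $\cba{1}$ is (split) semisimple exactly when
$e\nmid m$.
\end{itemize}
\end{THEOREM}

In \cite{RX}, part (a) assumes $\boldsymbol\delta\ne\boldsymbol0$, and in
place of (2) and (3) it has
\begin{equation}\label{printed}
\varepsilon_{i,0}\,m-\bar\delta_i\notin m\tilde\Z_{m,n}
\quad\text{for all }i.
\end{equation}
Here $\varepsilon$ is the Kronecker symbol,
$\tilde\Z_{2,n}=\{r\in\Z\mid |r|\le n-3\}\cup\{2k-3\mid3\le k\le n\}$, and
$\tilde\Z_{m,n}=\tilde\Z_{2,n}\cup\{2-n,n-2\}$ for $m\ge3$. For a
counterexample, take $F=\mathbb C$, $m=n=2$ and $\delta_0=\delta_1=1$.
Then \eqref{printed} holds, since $\tilde\Z_{2,2}$ is empty. However, the
generators $s_1,t_1,t_2,e_1$ multiply $x=(1-t_1)e_1$ on the left by
$1,-1,-1,0$, so $x$ spans a non-zero left ideal of square zero. Bowman, Cox
and De~Visscher \cite[\S1.1]{BCD} have already observed that
$\varepsilon_{i,0}$ should be $\varepsilon_{i,m-i}$, with indices modulo
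$m$. The excluded sets have to be changed too; see Remark~\ref{counter}.

The argument of \cite{RX} uses a cellular basis and Littlewood--Richardson
multiplicities. It imports results on homomorphisms between cell modules
from \cite{RY} and a list of content sums from \cite{RS}, and it needs a
separate functor when $\boldsymbol\delta=\boldsymbol0$. A similar plan is
followed for Brauer algebras of type $C$ in \cite{K}. Another route is
provided by \cite{BCD}, where idempotent subalgebras of $\cba{n}$ are
identified with products of Brauer and walled Brauer algebras; see also the
two-coloured algebras in \cite{LL}. This explains the shape of (2) and (3),
and we claim novelty only for the proof. That route, however, still needs the
semisimplicity criteria for both families \cite{R,RS,CDDM,AST}. The recent
proof for Brauer algebras by Goodman and Wenzl \cite{GW} uses cellularity,
the Jones basic construction and the weights of the Markov trace.

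None of these results is used below. We work with a single operator
$\Omega_k$, the normalized sum of all conjugates of $e_1$, acting on
diagrams with one top arc. On these diagrams it is given by a sum of
transpositions, so its eigenvalues can be read off. Two minimal choices then
turn a non-zero radical of $\cba{n}$ into a null vector of some $\Omega_k$.
We first cap off as many vertices as possible without getting zero. We then
keep a minimal set of top vertices which contains an arc of every term, and
move the other vertices to the bottom row. These two steps replace the
theory of cell modules and their homomorphisms, and they make no exception
of $\boldsymbol\delta=\boldsymbol0$.

Several ideas are borrowed, although we prove what we need of them. The
operator and its relation to contents go back to \cite{HW,DWH}, and to
\cite{RY} for $m\ge2$; its kernel is used to describe traceless tensors in
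\cite{BGH}. That one arc suffices to detect semisimplicity is the principle
of \cite{R,RX}, put in axiomatic form in \cite{CMPX}. It is proved there by
induction and restriction, where moving a vertex between rows also occurs.
The weight idempotents are those of \cite{BCD}. Filling unused positions with
a different weight is an idea from \cite[\S4]{RX}, and the description of
the layers by matrices goes back to Brown \cite{Br}.

Section~2 sets up the diagrams and recalls the seminormal form. In
Section~3 we find the eigenvalues of $\Omega_k$. Section~4 contains the
proof of Theorem~\ref{main}.

\section{Cyclotomic Brauer algebras}

A \textsf{$(k,l)$-diagram} consists of $k$ top and $l$ bottom vertices,
joined in pairs by arcs. Each arc has an orientation and a label in
$\Z/m\Z$. Reversing an arc and negating its label does not change the
diagram. An arc is a \textsf{top}, \textsf{bottom} or \textsf{vertical}
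arc according to the rows of its endpoints. Let $\B(k,l)$ be the $F$-space
with the $(k,l)$-diagrams as basis.

The associative product $\B(k,l)\times\B(l,r)\to\B(k,r)$ is defined by
placing the first diagram above the second, adding the labels along each
path, and replacing each loop of label $\pm a$ by the factor $\delta_a$.
Then $\cba{k}=\B(k,k)$, which we abbreviate to $\B_k$. A label $a$ on a
downward arc stands for $a$ dots in the notation of \cite{RX}.

The $(k,k)$-diagrams with only vertical arcs form the group
$W_k=(\Z/m\Z)\wr\Sym_k$, of order $m^kk!$. Let $t_j\in W_k$ be the identity
diagram with label $1$ on its $j$-th downward arc. Let $e_{hj}$ have a top
and a bottom arc $\{h,j\}$, the other arcs as in the identity, and all labels
$0$. Write $s_j=(j,j+1)$ and $e_j=e_{j,j+1}$. Reflection in a horizontal line
gives linear maps $*:\B(k,l)\to\B(l,k)$ which reverse products, with
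$w^*=w^{-1}$ for $w\in W_k$.

\begin{Remark}\label{sym}
No generality is lost by requiring $\delta_a=\delta_{-a}$. The defining
relations in \cite[\S2]{RX} give
\[
\delta_ae_j=e_jt_j^ae_j=e_js_jt_j^as_je_j=e_jt_{j+1}^ae_j
=e_jt_j^{-a}e_j=\delta_{-a}e_j .
\]
So the condition holds whenever the diagrams form a basis and $n\ge2$. If it
fails, the relations force all $e_j=0$ and define $FW_n$, which is
semisimple if and only if $e\nmid m\cdot n!$.
\end{Remark}

Let $P(k,f)$ be the set of $(k,k-2f)$-diagrams with $f$ top arcs whose
vertical arcs preserve order and have label $0$. A $(k,l)$-diagram with $f$
top arcs and $g$ bottom arcs factors uniquely as
\begin{equation}\label{factor}
\alpha w\beta^*,\qquad \alpha\in P(k,f),\quad w\in W_{k-2f},\quad
\beta\in P(l,g).
\end{equation}
Let $J_f(k,l)$ be the span of the $(k,l)$-diagrams with at least $f$ top
arcs, that is, with at most $k-2f$ vertical arcs. Multiplication never
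increases the number of vertical arcs. Hence $J_f(k,l)$ is a
$(\B_k,\B_l)$-bimodule, and $\B_k/J_1(k,k)\cong FW_k$.

\begin{Defn}
Suppose $k\ge2$ and $e\nmid m$. Put $V_k=\B(k,k-2)/J_2(k,k-2)$ and
\[
\Omega_k=\frac1m\sum_{\alpha\in P(k,1)}\alpha\alpha^*
=\frac1m\sum_{1\le h<j\le k}\ \sum_{a\in\Z/m\Z}t_h^ae_{hj}t_h^{-a}\in\B_k .
\]
\end{Defn}

The left $\B_k$-module $V_k$ has basis
$\{\alpha w\mid\alpha\in P(k,1),\ w\in W_{k-2}\}$. By \eqref{factor}, the
maps $v\mapsto v\beta^*$ show that
\begin{equation}\label{copies}
J_1(k,l)/J_2(k,l)\ \text{ is a direct sum of copies of }V_k .
\end{equation}
For $w\in W_k$ and $\alpha\in P(k,1)$ we have $w\alpha=\alpha'w'$, where
$w'\in W_{k-2}$ and $\alpha\mapsto\alpha'$ permutes $P(k,1)$. Thus
$w\alpha\alpha^*w^{-1}=\alpha'(\alpha')^*$, and $\Omega_k$ commutes with
$W_k$.

For the rest of this section let $k\ge2$ and $e\nmid m\cdot k!$. We shall
use the following classical form of the simple modules of $\Sym_p$,
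$p\le k$. Put $L_j=\sum_{h<j}(h,j)$. If $j$ lies in row $a$ and column $b$
of a tableau $\ft$, its \textsf{content} is $c_\ft(j)=b-a$.

\begin{Theorem}[{Young's seminormal form; \cite{Mu}, \cite[Chapter 3]{Ma}}]
\label{young}
If $e\nmid p!$, then $F\Sym_p$ is split semisimple. Its simple modules are
indexed by the partitions of $p$. Each has a basis $\{v_\ft\}$, indexed by
the standard tableaux of that shape, with $L_jv_\ft=c_\ft(j)v_\ft$. For
$p\ge2$, the transposition $s=(p-1,p)$ multiplies $v_\ft$ by $1$ if $p-1$
and $p$ share a row of $\ft$, and by $-1$ if they share a column. Otherwise
$s$ acts on $Fv_\ft\oplus Fv_{s\ft}$ with eigenvalues $1$ and $-1$.
\end{Theorem}

For a \textsf{weight} $\nu\in(\Z/m\Z)^k$, let $1_\nu$ be the primitive
idempotent of $F\langle t_1,\dots,t_k\rangle$ with
$t_j1_\nu=\xi^{\nu_j}1_\nu$ for all $j$. The stabilizer $\Sym_\nu$ of $\nu$
in $\Sym_k$ is a product of symmetric groups, one for each value occurring
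in $\nu$. We have
\[
FW_k=\bigoplus_\nu M_\nu,\qquad
M_\nu=1_\nu FW_k=\bigoplus_{\sigma\in\Sym_k}F1_\nu\sigma .
\]
So $M_\nu$ is a non-zero free left $F\Sym_\nu$-module. Also, the semisimple
algebra $FW_k$ is split, because all the algebras
$1_\nu FW_k1_\nu\cong F\Sym_\nu$ are.

\section{Eigenvalues of certain operators}

In this section $k\ge2$ and $e\nmid m\cdot k!$. We first explain where
$\X_k$ and $\Y_k$ come from; compare \cite[2.4]{RS} for part (a).

\begin{Lemma}\label{contents}
Let the group algebras below act on themselves from the left.
\begin{itemize}
\item[(a)] As $p$ runs from $2$ to $k$, the eigenvalues of $L_{p-1}+L_p$ on
the $(p-1,p)$-fixed vectors of $F\Sym_p$ make up $\X_k$.
\item[(b)] As $p,q\ge1$ vary with $p+q\le k$, the eigenvalues of
$L_p\otimes1+1\otimes L_q$ on $F\Sym_p\otimes F\Sym_q$ make up $\Y_k$.
\end{itemize}
\end{Lemma}

\begin{proof}
(a) By Theorem~\ref{young}, the eigenvalues are the images in $F$ of the
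integers $r=c_\ft(p-1)+c_\ft(p)$, where $p-1$ and $p$ lie in different
columns of $\ft$. Let their positions be $(a,b)$ and $(a',b')$. If
$a\ne a'$, then both $a+a'$ and $b+b'$ lie between $3$ and $p$, so
$|r|\le p-3$. If $a=a'$, then $r=2(b'-a)-1$ with $2\le b'\le p$ and
$2a\le p$, so $r$ is odd and $3-p\le r\le2p-3$. In both cases $r\in\X_k$.
Conversely, the shape $(p)$ gives $2p-3$. For $p\ge3$, the two corners of
$(p-1,1)$ give $p-3$, and those of its transpose give $3-p$.

(b) A content in a tableau with $p$ boxes has absolute value at most $p-1$,
so all eigenvalues lie in $\Y_k$. The trivial and sign representations give
$\pm(p+q-2)$.
\end{proof}

\begin{Theorem}\label{key}
The set of eigenvalues of $\Omega_k$ on $V_k$ is
\[
\{d_i-1+r\mid 2i=0,\ r\in\X_k\}\ \cup\ \{d_i+r\mid2i\ne0,\ r\in\Y_k\},
\]
where $i$ ranges over $\Z/m\Z$.
\end{Theorem}

\begin{proof}
Let $u\in P(k,1)$ have the top arc $\{k-1,k\}$ with label $0$, and put
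$s=s_{k-1}$. The group $W_k$ permutes the basis of $V_k$ transitively. The
stabilizer of $u$ is $H=\langle s,t_{k-1}t_k\rangle$, of order $2m$. So
$V_k\cong FW_k\eta$ by $u\mapsto\eta$, where $\eta$ is the average of the
elements of $H$.

Stacking diagrams gives, in $V_k$ and for $h<j$,
\[
e_{hj}t_h^{-a}u=
\begin{cases}
0,&\text{if }j\le k-2,\\
(h,j')\,t_h^{-a}u,&\text{if }h\le k-2\text{ and }\{j,j'\}=\{k-1,k\},\\
\delta_au,&\text{if }h=k-1\text{ and }j=k.
\end{cases}
\]
Multiply by $t_h^a/m$ and sum. Since $t_h(h,j)=(h,j)t_j$, we get
$\Omega_ku=zu$, where
\begin{equation}\label{z}
z=\frac1m\sum_a\delta_at_{k-1}^a+
\sum_{h\le k-2<j}(h,j)\cdot\frac1m\sum_a(t_jt_h^{-1})^a\ \in FW_k .
\end{equation}
As $\Omega_k$ commutes with $W_k$, the vector $zu$ is fixed by $H$. Hence
$z\eta=\eta z\eta$, and $z$ preserves $U=\eta FW_k$. For the same reason
$\varphi(\Omega_k)u=\varphi(z)u$ for every polynomial $\varphi$, and
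\[
\varphi(\Omega_k)V_k=0\iff\varphi(z)\eta=0\iff\varphi(z)U=0 .
\]
It therefore suffices to find the eigenvalues of $z$ on $U$.

Now $U$ is the space of $H$-fixed vectors of $FW_k$. It is the direct sum of
the $s$-fixed parts of the distinct spaces $M_\nu+M_{s\nu}$ with
$\nu_{k-1}+\nu_k=0$. Fix such a $\nu$ and put $i=\nu_{k-1}$. By \eqref{z},
$z$ preserves every weight space, and it acts on $M_\nu$ as $d_i+T_\nu$,
where
\[
T_\nu=\sum_{h\le k-2<j,\ \nu_h=\nu_j}(h,j)\ \in F\Sym_\nu .
\]
Recall that $M_\nu$ is free over $F\Sym_\nu$.

Suppose $2i=0$, so that $s\nu=\nu$. If $i$ occurs $p$ times in $\nu$, then
$T_\nu=L_{p-1}+L_p-s$ in the corresponding factor $F\Sym_p$, where $s$
becomes $(p-1,p)$. Every $p$ with $2\le p\le k$ occurs, because $m\ge2$
lets us fill the other positions with a different value. By
Lemma~\ref{contents}(a), the eigenvalues obtained on $s$-fixed vectors are
the $d_i-1+r$ with $r\in\X_k$.

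Suppose $2i\ne0$, so that $s\nu\ne\nu$. Projection identifies the $s$-fixed
part of $M_\nu\oplus M_{s\nu}$ with $M_\nu$ and commutes with $z$. If $i$ and
$-i$ occur $p$ and $q$ times in $\nu$, then
$T_\nu=L_p\otimes1+1\otimes L_q$. All $p,q\ge1$ with $p+q\le k$ occur, since
the other positions can be filled with $0$. By Lemma~\ref{contents}(b), the
eigenvalues obtained are the $d_i+r$ with $r\in\Y_k$.
\end{proof}

\section{Proof of Theorem~\ref{main}}

The next lemma takes us from one top arc to any number of them.

\begin{Lemma}\label{bend}
Suppose that $e\nmid m$ and that $\Omega_r$ is invertible on $V_r$ for
$2\le r\le k$. If $x\in J_1(k,l)$ and $\alpha^*x=0$ for all
$\alpha\in P(k,1)$, then $x=0$.
\end{Lemma}

\begin{proof}
Suppose $x\ne0$. Choose a set $S$ of top vertices which is minimal such that
every diagram occurring in $x$ has an arc with both ends in $S$. This is
possible because the whole top row has this property. Put $r=|S|\ge2$ and
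pick $v\in S$. By minimality, some diagram of $x$ has no arc inside
$S\setminus\{v\}$. That diagram has exactly one arc inside $S$.

Move the top vertices outside $S$ to the end of the bottom row, keeping all
arcs, orientations and labels. This is a bijection on diagrams. With
$l'=k+l-r$, it takes $x$ to an element
\[
y\in J_1(r,l')\setminus J_2(r,l').
\]
Left multiplication by an $\alpha^*$ just joins two top vertices by a
labelled arc, and this operation does not depend on the rows in which the
other vertices lie. Hence $\alpha^*y=0$ for all $\alpha\in P(r,1)$, and so
$\Omega_ry=0$. By \eqref{copies}, $\Omega_r$ is not invertible on $V_r$, a
contradiction.
\end{proof}

\begin{Prop}\label{criterion}
Suppose $n\ge2$ and $e\nmid m\cdot n!$. Then $\B_n$ is semisimple if and only
if $\Omega_n$ is invertible on $V_n$. In that case $\B_n$ is split.
\end{Prop}

\begin{proof}
$(\Leftarrow)$ The sets $\X_k$ and $\Y_k$ increase with $k$. So, by
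Theorem~\ref{key}, $\Omega_k$ is invertible on $V_k$ for $2\le k\le n$.
Suppose that the Jacobson radical $N$ of $\B_n$ is non-zero. Among the
subspaces
\[
N(k,l)=\B(k,n)\,N\,\B(n,l)\subseteq\B(k,l),\qquad0\le k,l\le n,
\]
choose a non-zero one with $k+l$ minimal; note that $N(n,n)=N$. Since
$N^*=N$, we have $N(k,l)^*=N(l,k)$, and we may assume $k\ge l$.

We claim that $N(k,l)\subseteq J_1(k,l)$. If $k>l$, every $(k,l)$-diagram has
a top arc. If $k=l$, then $N(k,k)$ is an ideal of $\B_k$, and it is nilpotent
because $N(k,k)^j\subseteq\B(k,n)N^j\B(n,k)$. Its image in the semisimple
algebra $FW_k$ is therefore zero, which proves the claim.

By minimality, $\alpha^*N(k,l)\subseteq N(k-2,l)=0$ for all
$\alpha\in P(k,1)$. Lemma~\ref{bend} now gives $N(k,l)=0$, a contradiction.

$(\Rightarrow)$ For $0\le f\le n/2$, let $A_f=J_f(n,n)/J_{f+1}(n,n)$. As
$\B_n$ is semisimple, each $A_f$ has an identity element and
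$\B_n\cong\prod_fA_f$. By \eqref{factor}, the map
$C\mapsto\sum_{\alpha,\beta}\alpha C_{\alpha\beta}\beta^*$ identifies $A_f$
with the space of $P(n,f)\times P(n,f)$ matrices over $FW_{n-2f}$. The
product becomes $C\circ D=CG_fD$, where the $(\beta,\alpha)$-entry of $G_f$
is the image of $\beta^*\alpha$ in $FW_{n-2f}$.

Let $E$ be the identity element of $A_f$ and $I$ the identity matrix. From
$E\circ I=I=I\circ E$ we get $EG_f=I=G_fE$, so $G_f$ is invertible. Thus
$C\mapsto CG_f$ is an isomorphism of $A_f$ onto a full matrix algebra over
$FW_{n-2f}$, and $\B_n$ is split. Finally, $G_1$ is the matrix of $m\Omega_n$
on $V_n$, viewed as a free right $FW_{n-2}$-module with basis $P(n,1)$.
Hence $\Omega_n$ is invertible on $V_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
(a) Since $FW_n$ is a quotient of $\B_n$, condition (1) is necessary by
Maschke's theorem. Assume it. By Theorem~\ref{key}, conditions (2) and (3)
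say exactly that $0$ is not an eigenvalue of $\Omega_n$ on $V_n$. Now apply
Proposition~\ref{criterion}.

(b) If (1) holds, then (2) fails for $i=0$, because $1\in\X_n$.

(c) We have $\B_1=F[t]/(t^m-1)$. The polynomial $t^m-1$ splits over $F$, and
its roots are distinct exactly when $e\nmid m$.
\end{proof}

\begin{Remark}\label{counter}
Condition \eqref{printed} fails to be a criterion for every pair $m,n\ge2$.
Take $F=\mathbb C$; the $d_i$ may be prescribed freely, subject to
$d_i=d_{-i}$.
\begin{itemize}
\item For $m=2$, let $d_0=1/2$ and $d_1=4-2n$. Then \eqref{printed} holds.
But $1-d_1=2n-3\in\X_n$, so $\B_n$ is not semisimple.
\item For $m\ge3$, let $d_0=n-1$ and $d_i=1/2$ for $i\ne0$. Then
\eqref{printed} fails at $i=0$, with either Kronecker symbol. But
$1-d_0=2-n\notin\X_n$, so $\B_n$ is semisimple.
\end{itemize}
The main source of the discrepancy is the polynomial $g_{\lambda,\mu}$ of
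\cite[\S3]{RX}, which pairs each content sum with every $\bar\delta_i$. In
Theorem~\ref{key}, a content sum is paired only with the parameter indexed
by the weights of its two boxes.
\end{Remark}

\begin{thebibliography}{99}

\bibitem{AST} H.~H. Andersen, C. Stroppel and D. Tubbenhauer,
\emph{Semisimplicity of Hecke and (walled) Brauer algebras},
J. Aust. Math. Soc. \textbf{103} (2017), 1--44.

\bibitem{BCD} C. Bowman, A.~G. Cox and M. De Visscher,
\emph{Decomposition numbers for the cyclotomic Brauer algebras in
characteristic zero}, J. Algebra \textbf{378} (2013), 80--102;
arXiv:1205.3345.

\bibitem{Br} W.~P. Brown, \emph{Generalized matrix algebras},
Canad. J. Math. \textbf{7} (1955), 188--190.

\bibitem{BGH} D.~V. Bulgakova, Y.~O. Goncharov and T. Helpin,
\emph{Construction of the traceless projection of tensors via the Brauer
algebra}, arXiv:2212.14496.

\bibitem{CDDM} A. Cox, M. De Visscher, S. Doty and P. Martin,
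\emph{On the blocks of the walled Brauer algebra},
J. Algebra \textbf{320} (2008), 169--212.

\bibitem{CMPX} A. Cox, P. Martin, A. Parker and C. Xi,
\emph{Representation theory of towers of recollement: theory, notes, and
examples}, J. Algebra \textbf{302} (2006), 340--360.

\bibitem{K} Dimpi KM, \emph{The exact semisimplicity criterion for Brauer
algebras of type $C$}, arXiv:2611.20855.

\bibitem{DWH} W.~F. Doran, D.~B. Wales and P.~J. Hanlon,
\emph{On the semisimplicity of the Brauer centralizer algebras},
J. Algebra \textbf{211} (1999), 647--685.

\bibitem{GW} F.~M. Goodman and H. Wenzl, \emph{Semisimplicity criteria for
algebras with a Jones basic construction}, arXiv:2605.08649.

\bibitem{HW} P. Hanlon and D. Wales, \emph{On the decomposition of Brauer's
centralizer algebras}, J. Algebra \textbf{121} (1989), 409--445.

\bibitem{O} R. H\"aring-Oldenburg, \emph{Cyclotomic Birman--Murakami--Wenzl
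algebras}, J. Pure Appl. Algebra \textbf{161} (2001), 113--144.

\bibitem{LL} S. Liu and Y. Luan, \emph{Semisimplicity of Brauer algebras
associated with finite Coxeter types}, arXiv:2611.22741.

\bibitem{Ma} A. Mathas, \emph{Iwahori--Hecke algebras and Schur algebras of
the symmetric group}, University Lecture Series \textbf{15},
Amer. Math. Soc., 1999.

\bibitem{Mu} G.~E. Murphy, \emph{A new construction of Young's seminormal
representation of the symmetric groups},
J. Algebra \textbf{69} (1981), 287--297.

\bibitem{R} H. Rui, \emph{A criterion on the semisimple Brauer algebras},
J. Combin. Theory Ser. A \textbf{111} (2005), 78--88.

\bibitem{RS} H. Rui and M. Si, \emph{A criterion on the semisimple Brauer
algebras II}, J. Combin. Theory Ser. A \textbf{113} (2006), 1199--1203.

\bibitem{RX} H. Rui and J. Xu, \emph{On the semisimplicity of the cyclotomic
Brauer algebras, II}, arXiv:math/0702633.

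\bibitem{RY} H. Rui and W. Yu, \emph{On the semi-simplicity of the cyclotomic
Brauer algebras}, J. Algebra \textbf{277} (2004), 187--221.

\end{thebibliography}

\end{document}
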